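\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remarks}[theorem]{Remarks}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\m{{\mathfrak m}}
\def\lin{{\mathrm{lin}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Circle actions on homotopy complex projective spaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Petrie's conjecture asserts that a homotopy $\C P^m$ with a non-trivial smooth $S^1$-action has the Pontrjagin classes of $\C P^m$. We prove it for every action with at most $r$ finite isotropy groups as soon as $m\geq 6(2r+1)^3$, and we determine the tangent representations of these actions. For large $m$ we also prove it for actions with isolated fixed points whose weights are small or evenly spaced. No larger symmetry group and no invariant geometric structure is assumed. The proofs rest on Smith theory, on differential equations satisfied by the equivariant Chern character, and on integrality theorems.
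\end{abstract}

\section{Introduction}

Let $M$ be a smooth closed manifold with the homotopy type of $\C P^m$ and let $x$ generate $H^2(M;\Z)$. The total Pontrjagin class of $M$ is called standard if it equals $(1+x^2)^{m+1}$. For every $m\geq 3$ surgery theory provides infinitely many such manifolds, and only finitely many of them share a given total Pontrjagin class. Petrie \cite{Pe1} predicted that a circle of symmetries suffices to single out the standard class.

\begin{conjecture}
If $S^1$ acts smoothly and non-trivially on a homotopy $\C P^m$, then its total Pontrjagin class is standard.
\end{conjecture}

The main known cases fall into three groups. In the first, the manifold or its fixed point set is small. The conjecture holds for $m\leq 4$ (cf.\ \cite{Dj}, \cite{Ja}) and for actions with at most four fixed point components (cf.\ \cite{Wa}, \cite{Yo}, \cite{TsWa}, \cite{Ma}), which include the semi-free actions. In the second, the action has additional structure. Hattori \cite{Ha} proved the conjecture if there is an invariant stable almost complex structure with first Chern class $(m+1)x$, and also if the tangent representations at the fixed points are those of a linear action. The latter is a real restriction, as the exotic actions of Petrie \cite{Pe2} show. In the third group a larger Lie group acts. Petrie \cite{Pe3} treated the torus of rank $m$, and Dessai and Wilking \cite{DeWi} treated tori of rank greater than $(m+1)/4$. Dessai \cite{De} treated almost effective, cohomologically trivial $Pin(2)$-actions with a fixed point for $m<12$.

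Here we consider the circle by itself. Our main result says that the conjecture holds for any given number of orbit types once the dimension is large, and that this number may grow like a power of the dimension.

\begin{theorem}\label{main}
Let $M$ be a homotopy $\C P^m$ with a non-trivial smooth $S^1$-action which has at most $r$ different finite isotropy groups. If $m\geq 6(2r+1)^3$, then the total Pontrjagin class of $M$ is standard.
\end{theorem}

The orders of the isotropy groups are arbitrary here. We show in addition that the tangent representations differ from those of a linear action by a single virtual representation, the same at all fixed points. This is the pattern of Petrie's exotic actions on $\C P^3$.

\begin{corollary}\label{cor}
Consider non-trivial smooth $S^1$-actions on a homotopy $\C P^m$.
\begin{enumerate}
\item Petrie's conjecture holds if all finite isotropy groups have order at most $K$ and $m\geq 6(2K+1)^3$.
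\item Fix $c$ and $A$. For all sufficiently large $m$ the conjecture holds if there are at most $c$ fixed point components and all finite isotropy groups have order at most $m^A$.
\end{enumerate}
\end{corollary}

Theorem \ref{main} does not reach actions with isolated fixed points. For these we have a second result, proved by a different method. Lift the action to the complex line bundle with first Chern class $x$. Its weights at the fixed points are $m+1$ distinct integers. We call the differences of consecutive ones the \emph{gaps} of the action.

\begin{theorem}\label{isolated}
There is an $m_0$ with the following property. Let $S^1$ act smoothly with isolated fixed points on a homotopy $\C P^m$, $m\geq m_0$. Then the total Pontrjagin class is standard in each of the following cases.
\begin{enumerate}
\item All finite isotropy groups have order at most $4m/3$.
\item The largest gap is at most $m^{1/3}/100$ times the smallest gap.
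\end{enumerate}
\end{theorem}

For comparison, a linear action with isolated fixed points always has a finite isotropy group of order at least $m$. We do not prove the full conjecture. Our methods say nothing in small dimensions, or about actions with many isotropy groups whose line bundle weights form tight clusters.

To prove Theorem \ref{main} we regard the equivariant Chern character of the tangent bundle as a power series in two variables. At every fixed point component it satisfies a differential equation of order $2r+1$, up to an error whose order grows with the dimension of the component. Two large components force it to be a finite sum of exponentials. The localization formula on the fixed point manifolds of cyclic subgroups then gives the coefficients a sign, and this excludes all unexpected terms. The device used to obtain the sign is familiar from Pad\'e approximation. The proof of Theorem \ref{isolated} adapts the idea behind P\'olya's theorem on integer-valued entire functions \cite{Po}.

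Section \ref{weights} collects facts on weights and bounds the number of small fixed point components. Section \ref{sums} constructs the exponential sum and Section \ref{sign} determines it. Section \ref{spread} contains the estimates for Theorem \ref{isolated}. The last section proves the results above, for the wider class of cohomology complex projective spaces.

\section{Weights and fixed point manifolds}\label{weights}

From now on $M$ is a cohomology $\C P^m$, that is, a smooth closed $2m$-manifold with the integral cohomology ring of $\C P^m$. We assume that $S^1$ acts smoothly and non-trivially on $M$. Let $\gamma$ be the complex line bundle with $c_1(\gamma)=x$, and fix a lift of the action to $\gamma$ (cf.\ \cite{HaYo}). Let $Y_0,\dots,Y_k$ be the components of $M^{S^1}$ and let $a_i$ be the weight of $\gamma$ at $Y_i$.

The following facts are classical (cf.\ \cite{Pe1}, \cite[Ch.~VII]{Br}). The $a_i$ are distinct. Each $Y_i$ is a cohomology $\C P^{n_i-1}$ whose cohomology is generated by the restriction of $x$. Moreover $\sum n_i=m+1$, so $k\geq 1$. We number the components such that
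$$n_0\geq n_1\geq\dots\geq n_k,$$
and we put $D:=\max|a_i-a_j|$.

The normal bundle of $Y_i$ is a sum $N_i=\bigoplus_{w>0}N_{i,w}$ of complex bundles, where $S^1$ acts on $N_{i,w}$ with weight $w$. We call $w$ a \emph{weight} of the action if $N_{i,w}\neq 0$ for some $i$. Every weight is the order of a finite isotropy group. From now on $r$ denotes the number of different weights and $K$ the largest weight. Let $W$ consist of $0$, the weights and their negatives, and put
$$\kappa:=|W|=2r+1.$$

We use rational equivariant cohomology, completed with respect to the degree. Let $\lambda$ be the standard representation of $S^1$ and $z\in H^2(BS^1)$ its first Chern class. The equivariant first Chern class of $\gamma$ is again denoted by $x$. Put
$$\mathcal R:=\Q[[x,z]],\qquad \m:=(x,z),\qquad x_i:=x-a_iz.$$
On $Y_i$ the class $x_i$ is the ordinary generator, so the equivariant cohomology of $Y_i$ is $\mathcal R/(x_i^{n_i})$.

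For $d\geq 1$ let $Z_i(d)$ be the component of $M^{\Z_d}$ which contains $Y_i$. If $Y_j\subset Z_i(d)$, then $a_j\equiv a_i \bmod d$. Define
$$R_i(d):=n_i+\sum_{d\mid w}\rk N_{i,w}=1+\tfrac12\dim Z_i(d),\qquad L_i(d):=\sum_{j:\ d\mid a_i-a_j}n_j .$$
The next lemma is well known (cf.\ \cite{Pe1}, \cite{Br}). We include the proof because the precise form matters.

\begin{lemma}\label{smith}
\begin{enumerate}
\item Let $q$ be $1$ or a prime power. Then $Z_i(q)$ contains every $Y_j$ with $a_j\equiv a_i\bmod q$, and $R_i(q)=L_i(q)$. The equivariant cohomology of $Z_i(q)$ is the quotient of $\mathcal R$ by the product of the corresponding $x_j^{n_j}$.
\item $Z_i(d)$ is orientable for every $d$.
\item Every weight divides some $a_i-a_j$, $i\neq j$. In particular $K\leq D$.
\item The equivariant Euler class of $N_i$ is $\pm\prod_{j\neq i}x_j^{n_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q$ be a power of the prime $p$. The sphere bundle of $\gamma\otimes\lambda^{-a_i}$ is a cohomology sphere. By Smith theory the fixed point set of $\Z_q$ in it is a $\Z_p$-cohomology sphere. This set is a circle bundle over a union $Z$ of components of $M^{\Z_q}$, and $Y_j\subset Z$ if and only if $a_j\equiv a_i\bmod q$. The Gysin sequence gives $H^*(Z;\Z_p)=\Z_p[x]/(x^l)$ for some $l$. Hence $Z=Z_i(q)$ and $H^*(Z;\Q)=\Q[x]/(x^l)$.

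The manifold $Z$ is orientable: for $p=2$ because $H^1(Z;\Z_2)=0$, and for $p$ odd because its normal bundle has a complex structure. So $l=R_i(q)$. Comparing the Euler characteristics of $Z$ and $Z^{S^1}$ gives $l=L_i(q)$. The equivariant cohomology of $Z$ is free over $\Q[[z]]$ with basis $1,x,\dots,x^{l-1}$ and injects into that of $Z^{S^1}$. This gives the stated presentation.

(2) Write $d=2^ed'$ with $d'$ odd. Then $Z_i(2^e)$ is orientable, and the normal bundle of $Z_i(d)$ in it has a complex structure.

(3) Let $N_{i,w}\neq0$. If $Y_i$ were the only fixed point component in $Z_i(w)$, then by the localization formula \cite{AtBo} the integral of $x_i^{n_i-1}$ over $Z_i(w)$ would be a non-zero multiple of a negative power of $z$. This is impossible.

(4) The equivariant Poincar\'e dual of $Y_i$ is a homogeneous polynomial of degree $m+1-n_i$ which vanishes on every other $Y_j$. So it is a constant multiple of $\prod_{j\neq i}x_j^{n_j}$. Setting $z=0$ shows that the constant is $\pm1$.
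\end{proof}

We shall compare the equivariant bundles
$$\Theta:=(TM\oplus\R^2)\otimes\C\quad\text{and}\quad \Theta^{\lin}:=\sum_j n_j\,(\gamma\otimes\lambda^{-a_j}+\gamma^{-1}\otimes\lambda^{a_j}),$$
which agree for a linear action on $\C P^m$. Choose an even series $F\in\mathcal R$ which represents the equivariant Chern character of $\Theta$, and put $F^{\lin}:=\sum_jn_j(e^{x_j}+e^{-x_j})$. Let $E_{i,w}(x_i)$ be the ordinary Chern character of the summand of $\Theta|_{Y_i}$ of weight $w$. It vanishes for $w\notin W$, and it equals $ch(N_{i,w})$ for $w>0$. Then
\begin{equation}\label{local}
F\equiv\sum_{w\in W}E_{i,w}(x_i)\,e^{wz}\mod x_i^{n_i}.
\end{equation}

\begin{proposition}\label{small}
The sum of those $n_i$ which are less than $2\kappa$ is at most $(\kappa-1)\kappa(2\kappa-1)$.
\end{proposition}

\begin{proof}
By (\ref{local}) we have $F(a_iz,z)=\sum_wE_{i,w}(0)e^{wz}$. The coefficient of $z^s$ in $F(az,z)$ is a polynomial in $a$ of degree at most $s$. Take $s=0,\dots,2r$ and invert a Vandermonde matrix. This shows that for each $w$ the rank $E_{i,w}(0)$ is the value at $a_i$ of a polynomial of degree at most $2r$. The same then holds for $n_i=\frac12E_{i,0}(0)$ and, for each $d$, for $R_i(d)$.

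If the $n_i$ are not all equal, each value is therefore taken at most $2r=\kappa-1$ times, and the claim follows.

Now let $n_i=b$ for all $i$. It suffices to show that $k+1\leq(2r)^2$. Assume the contrary and let $q$ be a prime power. Suppose that $L_i(q)=R_i(q)$ is not constant in $i$. Then it takes each value at most $2r$ times. Since it depends only on $a_i\bmod q$, each residue class contains at most $2r$ of the $a_i$. So $L_i(q)\in\{b,2b,\dots,2rb\}$, and $k+1\leq(2r)^2$, contrary to our assumption.

Hence $L_i(q)$ is constant in $i$ for every prime power $q$. This means that $\prod_{j\neq i}|a_i-a_j|$ is independent of $i$. Since $k\geq2$, Lagrange interpolation gives
$$\sum_i a_i^l\prod_{j\neq i}(a_i-a_j)^{-1}=0\qquad\text{for } l=0,1.$$
List the $a_i$ in increasing order, so that the signs of the products alternate. The equation for $l=0$ says that their number is even. The equation for $l=1$ says that their alternating sum vanishes, which is impossible.
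\end{proof}

\section{The Chern character as an exponential sum}\label{sums}

Put $\partial_i:=\partial/\partial z+a_i\,\partial/\partial x$. In the coordinates $(x_i,z)$ this is the derivative with respect to $z$. For a rational linear form $\chi=ux+vz$ write $u_\chi:=u$ and $\chi(a):=ua+v$. Then
$$\chi=u_\chi x_i+\chi(a_i)z,\qquad \partial_ie^\chi=\chi(a_i)e^\chi .$$
For a finite set $V\subset\Q$ let $P_V(T):=\prod_{w\in V}(T-w)$. By (\ref{local}), the series $P_W(\partial_i)F$ is divisible by $x_i^{n_i}$ for every $i$.

\begin{lemma}\label{divide}
Let $G\in\m^s$ and $|V|\leq\delta\leq s$. If $P_V(\partial_i)G$ is divisible by $x_i^{n_i}$, then $G$ is divisible by $x_i^{\min(n_i,\,s-\delta+1)}$.
\end{lemma}

\begin{proof}
Write $G=\sum_lx_i^l\,g_l(z)$. For $l<n_i$ the series $g_l$ solves the differential equation $P_V(d/dz)g_l=0$ and vanishes to order $s-l$ at $0$. So $g_l=0$ if in addition $s-l\geq\delta$.
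\end{proof}

Let $X_V$ be the set of linear forms $\chi$ with $\chi(a_0),\chi(a_1)\in V$. Since $a_0\neq a_1$, it is in bijection with $V\times V$.

\begin{lemma}\label{model}
Let $V\subset W$ and $n_1\geq\kappa$.
\begin{enumerate}
\item If $\sum_{\chi\in X_V}\nu_\chi e^\chi\in\m^{2\kappa-1}$, then all $\nu_\chi$ vanish.
\item Let $H\in\mathcal R$ be such that $P_V(\partial_i)H$ is divisible by $x_i^{n_i}$ for $i=0,1$. Then there are $\nu_\chi\in\Q$ such that $H-\sum_{\chi\in X_V}\nu_\chi e^\chi$ is divisible by $x_0^{n_0}x_1^{n_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G\in\mathcal R$ put $G_{\alpha\beta}:=(\partial_0^\alpha\partial_1^\beta G)(0)$. These are the Taylor coefficients of $G$ in suitable linear coordinates. For $G=\sum\nu_\chi e^\chi$ we have $G_{\alpha\beta}=\sum\nu_\chi\,\chi(a_0)^\alpha\chi(a_1)^\beta$. The map $(\nu_\chi)\mapsto(G_{\alpha\beta})_{\alpha,\beta<|V|}$ is the tensor square of a Vandermonde matrix, hence bijective. This proves (1).

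For (2) choose the $\nu_\chi$ such that $G:=H-\sum\nu_\chi e^\chi$ has $G_{\alpha\beta}=0$ for $\alpha,\beta<|V|$. Both $P_V(\partial_0)G$ and $P_V(\partial_1)G$ lie in $\m^{n_1}$. So if $\alpha+\beta<n_1+|V|$ and one of $\alpha,\beta$ is at least $|V|$, then $G_{\alpha\beta}$ is a linear combination of coefficients of lower order. By induction $G\in\m^{n_1+|V|}$.

We may assume $G\neq0$. Let $s\geq n_1+|V|$ be its order. By Lemma \ref{divide}, $G$ is divisible by $x_1^{n_1}x_0^{e}$ with $e=\min(n_0,s-|V|+1)$. Since $n_1+s-|V|+1>s$, we must have $e=n_0$.
\end{proof}

Assume for the rest of this section that $n_1\geq2\kappa$. By Lemma \ref{model} there are unique rational numbers $\nu_\chi$, $\chi\in X_W$, such that
$$G:=F-\sum_\chi\nu_\chi e^\chi\quad\text{is divisible by }x_0^{n_0}x_1^{n_1}.$$
We put $\nu_\chi:=0$ for all other linear forms, and we call $\chi$ \emph{active} if $\nu_\chi\neq0$.

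\begin{proposition}\label{exp}
\begin{enumerate}
\item We have $\nu_{-\chi}=\nu_\chi$, and every active form has integer coefficients.
\item At most $\kappa$ components satisfy $n_i\geq2\kappa$.
\item If $n_0\geq\kappa(\kappa+1)$, then $G$ is divisible by $x_i^{n_i}$ for every $i$. Hence for all $i$ and $w$
\begin{equation}\label{eigen}
E_{i,w}(x_i)\equiv\sum_{\chi(a_i)=w}\nu_\chi\,e^{u_\chi x_i}\mod x_i^{n_i}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The symmetry follows from uniqueness, since $F$ is even.

Let $q$ be a prime power dividing $a_0-a_1$. By Lemma \ref{smith}, $Z_0(q)$ contains $Y_0$ and $Y_1$. Over $Z_0(q)$ the bundle $\Theta$ splits $S^1$-equivariantly into eigenbundles $\Theta_\rho$ of $\Z_q$, where $\rho\in\Z/q$. By the same lemma, the Chern character of $\Theta_\rho$ is represented by some $F_\rho\in\mathcal R$. For $i=0,1$ the series $F_\rho$ satisfies (\ref{local}) with $W$ replaced by $W_\rho:=\{w\in W: w\equiv\rho \bmod q\}$.

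Lemma \ref{model} approximates $F_\rho$ by an exponential sum over $X_{W_\rho}$. Since $\sum_\rho F_\rho\equiv F\bmod x_0^{n_0}$, part (1) of that lemma shows that these sums add up to $\sum\nu_\chi e^\chi$. So every active $\chi$ satisfies $\chi(a_0)\equiv\chi(a_1)\bmod q$. As $q$ was arbitrary, $a_0-a_1$ divides $\chi(a_0)-\chi(a_1)=u_\chi(a_0-a_1)$. Hence $u_\chi\in\Z$. The other coefficient is $\chi(a_0)-u_\chi a_0$, also an integer.

(2) Let $n_i\geq2\kappa$. Both $P_W(\partial_i)F$ and $P_W(\partial_i)G$ lie in $\m^{2\kappa}$. So does their difference $\sum\nu_\chi P_W(\chi(a_i))e^\chi$. By Lemma \ref{model}, $\chi(a_i)\in W$ for every active $\chi$. It therefore suffices to find one active form with $u_\chi\neq0$, since such a form takes different values at different $a_i$.

If there were none, all $E_{0,w}$ would be constant. The equivariant Euler class of $N_0$ would then be a multiple of a power of $z$. But by Lemma \ref{smith}(4), at $z=1$ it is a non-zero multiple of $\prod_{j\neq0}(1+x_0/(a_0-a_j))^{n_j}$. The coefficient of $x_0^2$ in the logarithm of this product is negative, and $n_0\geq3$. This is a contradiction.

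(3) Let $i\geq 2$. Apply Lemma \ref{divide} with $V=W\cup\{\chi(a_i):\chi\in X_W\}$, $\delta=\kappa+\kappa^2$ and $s=n_0+n_1$. Since $s-\delta+1>n_1\geq n_i$, the series $G$ is divisible by $x_i^{n_i}$. Now compare the coefficients of $e^{wz}$ in (\ref{local}).
\end{proof}

\section{Cyclic subgroups and the equivariant tangent bundle}\label{sign}

In this section we compute the Chern character of $\Theta$ in two situations. In the first there are two large fixed point components, and in the second one component dominates all the others.

\begin{proposition}\label{two}
If $n_1\geq\kappa(\kappa+1)$, then the equivariant Chern character of $\Theta$ is represented by $F^{\lin}+\sum_{v\in\Z}\nu_{vz}e^{vz}$.
\end{proposition}

\begin{proof}
All parts of Proposition \ref{exp} apply. For $c\in\Q$ let $\chi_c$ be the primitive integral form which is a positive multiple of $x-cz$. In particular $\chi_{a_j}=x_j$. Every active form with $u_\chi\neq0$ equals $\pm l\chi_c$ for unique $c\in\Q$ and $l\geq1$. Let $C$ be the set of those $c$ which occur. Then $|C|\leq(\kappa^2-\kappa)/2$. For $h,d\geq1$ put
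$$\varepsilon(c,h):=\sum_{l\geq1,\ h\mid l}\nu_{l\chi_c},\qquad \varepsilon(\infty,d):=\sum_{v\geq1,\ d\mid v}\nu_{vz},\qquad h_i(c,d):=\frac{d}{\gcd(d,\chi_c(a_i))}.$$
Thus $d$ divides $l\chi_c(a_i)$ if and only if $h_i(c,d)$ divides $l$. The number $h_i(c,d)$ depends on $i$ only through $a_i\bmod d$. In the following we set $z=1$.

\smallskip\noindent\emph{Step 1: Euler classes.}
Let $e_i(d)$ be the equivariant Euler class of $\bigoplus_{d\mid w}N_{i,w}$, the normal bundle of $Y_i$ in $Z_i(d)$. If $y$ runs over the Chern roots of $N_{i,w}$, then $\log\prod(1+y/w)$ is linear in the power sums of the $y$. So (\ref{eigen}) gives
$$\prod_y(1+y/w)\equiv\prod_{\chi(a_i)=w}(1+u_\chi x_i/w)^{\nu_\chi}\mod x_i^{n_i}.$$
For $\chi=\pm l\chi_c$ the base on the right is $(x-c)/(a_i-c)$. For $c\neq a_i$ exactly one of the forms $\pm l\chi_c$ is positive at $a_i$. Hence, with a non-zero constant,
\begin{equation}\label{euler}
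e_i(d)\equiv \mathrm{const}\cdot\prod_{c\neq a_i}\Big(\frac{x-c}{a_i-c}\Big)^{\varepsilon(c,h_i(c,d))}\mod x_i^{n_i}.
\end{equation}
Comparing ranks in (\ref{eigen}) gives
\begin{equation}\label{rank}
R_i(d)=n_i+\varepsilon(\infty,d)+\sum_{c\neq a_i}\varepsilon(c,h_i(c,d)).
\end{equation}

\smallskip\noindent\emph{Step 2: $\varepsilon(a_j,1)=n_j$ for all $j$, and $\varepsilon(c,1)=0$ for all other $c\in\Q$.}
Let $i\in\{0,1\}$ and put $t_c:=1/(a_i-c)$. Compare the logarithm of (\ref{euler}) for $d=1$ with Lemma \ref{smith}(4). This gives
$$\sum_{c\neq a_i}\varepsilon(c,1)\,Q(t_c)=\sum_{j\neq i}n_j\,Q(t_{a_j})$$
for every polynomial $Q$ of degree less than $n_i$ with $Q(0)=0$. Take $Q(t)=t^2\prod_{c\in C,\,c\neq a_i}(t-t_c)^2$, which has degree at most $\kappa^2-\kappa+2<n_i$. The left side vanishes and the terms on the right are non-negative. So $a_j\in C$ for all $j\neq i$. Interpolation now proves the claim for all $c\neq a_i$. Using both $i=0$ and $i=1$ we obtain it for all $c$.

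In particular, the term $n_i$ in (\ref{rank}) is the missing term $c=a_i$ of the sum.

\smallskip\noindent\emph{Step 3: $\varepsilon(c,h)\leq0$ for $h\geq2$, and $\varepsilon(\infty,d)\leq0$ for $d\geq1$.}
Fix $i\in\{0,1\}$ and $d\geq1$. Put $Z:=Z_i(d)$, $R:=R_i(d)$ and $J:=\{j:Y_j\subset Z\}$. The exponents $\varepsilon_c:=\varepsilon(c,h_j(c,d))$ are the same for all $j\in J$, and $\varepsilon_{a_j}=n_j$ for $j\in J$ by Step 2.

The manifold $Z$ is orientable of dimension $2R-2$. By the localization formula and (\ref{euler}),
$$\int_Zx^l=\sum_{j\in J}\Res_{x=a_j}\big(x^lg_j(x)\big),$$
where $g_j$ is a non-zero constant multiple of a branch of $\prod_{c\in C}(x-c)^{-\varepsilon_c}$ near $a_j$. The germ $g_j$ is meromorphic with a pole of order $n_j$. Let $f$ be the sum of the principal parts of the $g_j$, $j\in J$. This is a non-zero rational function whose poles are the $a_j$, $j\in J$. Its expansion at infinity is $\sum_{l\geq0}x^{-l-1}\int_Zx^l$. The integrals vanish for $l<R-1$, so $f=O(x^{-R})$.

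Consider the following operator, which has polynomial coefficients:
$$\mathcal D:=\prod_{c\in C}(x-c)\cdot\Big(\frac d{dx}+\sum_{c\in C}\frac{\varepsilon_c}{x-c}\Big).$$
It annihilates each $g_j$, and $f-g_j$ is holomorphic at $a_j$. So $\mathcal Df$ has no poles and is a polynomial. At infinity it is $O(x^{|C|-R-1})$, and $R\geq n_i>|C|$. Hence $\mathcal Df=0$.

It follows that $f$ has order $-\varepsilon_c$ at each $c$ and vanishes to order $\sum_c\varepsilon_c$ at infinity. Therefore $\varepsilon_c\leq0$ unless $c=a_j$ for some $j\in J$, and $\sum_c\varepsilon_c\geq R$. By (\ref{rank}), the last inequality says that $\varepsilon(\infty,d)\leq0$.

Given $c$ and $h\geq2$, choose $i\in\{0,1\}$ with $a_i\neq c$ and put $d:=h\,|\chi_c(a_i)|$. Then $h_i(c,d)=h$. Since $h_i(a_j,d)=1$ for $j\in J$, the point $c$ is not one of these $a_j$. So $\varepsilon(c,h)\leq0$.

\smallskip\noindent\emph{Step 4: $\varepsilon(c,h)=0$ for $h\geq2$.}
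Let $j$ and $d$ be arbitrary. By Step 2, the terms of (\ref{rank}) with $h_j(c,d)=1$, together with $n_j$, add up to $L_j(d)$. So
$$R_j(d)-L_j(d)=\varepsilon(\infty,d)+\sum_{c:\ h_j(c,d)\geq2}\varepsilon(c,h_j(c,d)).$$
By Step 3 no term on the right is positive. The left side is zero if $d$ is a prime power, by Lemma \ref{smith}. It is non-negative if $d>D$, since then $L_j(d)=n_j$. In both cases all terms on the right vanish.

Choose $j$ with $|a_j-c|\geq D/2$. If $h=2$, let $d$ be twice the largest power of $2$ dividing $\chi_c(a_j)$. If $h\geq3$, let $d:=h\,|\chi_c(a_j)|\geq3D/2$. In both cases $h_j(c,d)=h$, and so $\varepsilon(c,h)=0$.

\smallskip
By downward induction on $l$, Step 4 gives $\nu_{l\chi_c}=0$ for $l\geq2$. Hence $\nu_{\chi_c}=\varepsilon(c,1)$, and Step 2 shows that the terms with $u_\chi\neq0$ add up to $F^{\lin}$.
\end{proof}

\begin{proposition}\label{one}
Put $t:=m+1-n_0$. If $n_0\geq t+3\kappa$, then $\Theta$ and $\Theta^{\lin}$ have the same equivariant Chern character.
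\end{proposition}

\begin{proof}
The Euler class of $N_0$ has degree $t<n_0$. So Lemma \ref{smith}(4) gives an identity in the polynomial ring $\Q[x_0,z]$:
$$\prod_w\Big(\sum_lc_l(N_{0,w})(wz)^{\rk N_{0,w}-l}\Big)=\pm\prod_{j\neq0}\big(x_0+(a_0-a_j)z\big)^{n_j}.$$
By unique factorization, each $c(N_{0,w})$ is a product of factors $1+wx_0/(a_0-a_j)$, and altogether $j$ occurs $n_j$ times. The numbers $w/(a_0-a_j)$ are rational roots of monic integral polynomials, hence integers. The coefficient of $z^t$ shows that their product is $\pm1$. So $w=|a_0-a_j|$ in each factor, and the equivariant Chern roots of $N_0$ are the $\pm x_j$ with multiplicities $n_j$.

Put $G:=F^{\lin}-F$. We have shown that the summands of non-zero weight of $\Theta$ and $\Theta^{\lin}$ over $Y_0$ have the same Chern characters. So $G\equiv f(x_0)\bmod x_0^{n_0}$ for some polynomial $f$. Moreover $a_j-a_0\in W$ for all $j$, so $k<\kappa$. Hence at each $Y_i$ fewer than $3\kappa$ different integers occur as weights of $\Theta$ or $\Theta^{\lin}$.

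Choose $j$ such that $A:=|a_j-a_0|$ is maximal. Let $\mu(w)$ be the multiplicity of the weight $w$ in $\Theta^{\lin}-\Theta$ at $Y_j$. Then $\mu(0)=0$ and $\mu(-w)=\mu(w)$.

Let $q$ be a prime power dividing $A$, and let $\rho\not\equiv0\bmod q$. Consider the $\rho$-eigenbundle of $\Z_q$ in $\Theta^{\lin}-\Theta$ over $Z_0(q)\supset Y_j$. Its Chern character vanishes on $Y_0$, so it is represented by an element of $\m^{n_0}$. Restriction to a point of $Y_j$ gives $\sum_{w\equiv\rho}\mu(w)e^{wz}=O(z^{n_0})$. Since $n_0\geq3\kappa$, these $\mu(w)$ vanish.

So $\mu$ is supported on multiples of $A$. Since $K\leq D\leq2A$, only $\pm A$ and $\pm2A$ can occur. By Lemma \ref{smith},
$$\sum_{w>0,\ q\mid w}\mu(w)=L_j(q)-R_j(q)=0$$
for $q=1$ and for all prime powers $q$. The largest power of $2$ dividing $2A$ gives $\mu(2A)=0$, and then $q=1$ gives $\mu(A)=0$.

Hence $G(a_jz,z)=0$. This forces $f\equiv0\bmod x_0^{n_0}$, so $G$ is divisible by $x_0^{n_0}$. Lemma \ref{divide} with $s=n_0$ and $\delta=3\kappa$ shows that $G$ is divisible by all other $x_i^{n_i}$ as well.
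\end{proof}

\section{Spread weights and integrality}\label{spread}

We call the action \emph{$N$-spread} if $N+1$ of the $a_i$ have mutual distances at least $3K/(4N)$.

Suppose, for example, that consecutive values of the $a_i$ differ by at most $g\leq D/80$. Starting from the smallest value, repeatedly select the first value at distance at least $4g$ from the previous one. Each step has length less than $5g$, so the number $N$ of steps exceeds $D/(5g)-1$. Then $4gN\geq3D/4\geq 3K/4$, and the action is $N$-spread.

For $1\leq s\leq m/2$ let $\tau_s\,x^{2s}$ be the $s$-th power sum of the Pontrjagin roots of $M$, and put $\alpha_s:=m+1-\tau_s$. The classes $p_1(M),\dots,p_s(M)$ are standard if and only if $\alpha_1=\dots=\alpha_s=0$.

\begin{proposition}\label{polya}
The following holds for all sufficiently large $m$. Let the action be $N$-spread with $N\geq(\log m)^5$, and put $s_0:=\lfloor\sqrt N/20\rfloor$.
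\begin{enumerate}
\item We have $\alpha_s=0$ for $s\leq s_0$.
\item Assume in addition that the fixed points are isolated, that the $a_i$ have mutual distances at least $K/(\varrho m)$, and that $N\geq(300\varrho)^2$. Then all $\alpha_s$ vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $N\leq m$, so $2s_0\leq m$. Also $s_0/(\log m)^2\to\infty$ as $m\to\infty$. We use this without further mention.

\smallskip\noindent\emph{Step 1: an upper bound.}
Let $2s\leq m$. Multiply the coefficient of $z^{2s}$ in $F(az,z)$ by $(2s)!/2$. The result is a polynomial in $a$ of degree at most $2s$, in which $a^{2s}$ has coefficient $\tau_s$. By (\ref{local}), its value at $a_i$ is $\sum_w\rk(N_{i,w})w^{2s}$, which lies in $[0,mK^{2s}]$.

Take an increasing sequence of the $a_i$ with mutual distances at least $\sigma$. Lagrange interpolation at the terms with positions $j_0<\dots<j_{2s}$ gives
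\begin{equation}\label{lagrange}
|\tau_s|\leq m\,(K/\sigma)^{2s}\sum_l\prod_{l'\neq l}|j_l-j_{l'}|^{-1}.
\end{equation}
Let $s\leq s_0$ and consider the points $\xi_l=\frac N2(1-\cos\frac{l\pi}{2s})$, $0\leq l\leq2s$. The Chebyshev polynomial of degree $2s$ for $[0,N]$ takes the values $\pm1$ alternately at these points. Hence
$$\sum_l\prod_{l'\neq l}|\xi_l-\xi_{l'}|^{-1}=\tfrac12(4/N)^{2s}.$$
The mutual distances of the $\xi_l$ are at least $N/(2s)^2\geq100$. Rounding them to the nearest integers $j_l$ therefore changes each distance by at most one percent. With $\sigma=3K/(4N)$ we get $|\tau_s|\leq\frac m2(16/2.97)^{2s}$, and so
\begin{equation}\label{thirty}
|\alpha_s|\leq m\cdot30^s\qquad(1\leq s\leq s_0).
\end{equation}

\smallskip\noindent\emph{Step 2: integrality of the Chern character.}
Forget the action. The element $\mu:=(m+1)(\gamma+\gamma^{-1})-\Theta$ of $K(M)$ has Chern character $\sum_{s\geq1}2\alpha_sx^{2s}/(2s)!$. Put $\eta:=\gamma+\gamma^{-1}-2$ and write $ch(\mu)=\sum_{l\geq1}c_l\,ch(\eta)^l$. The cohomology of $M$ is torsion-free, so the lowest term of any Chern character is an integral class. By induction all $c_l$ are integers.

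We have the identity
$$2\cosh ux=2+\sum_{l\geq1}\frac2{(2l)!}\prod_{j=0}^{l-1}(u^2-j^2)\cdot(2\cosh x-2)^l .$$
So $c_l$ is obtained from $\frac2{(2l)!}\prod_{j<l}(u^2-j^2)$ by replacing each $u^{2s}$ by $\alpha_s$. For $l\leq s_0$, the bound (\ref{thirty}) gives
$$|c_l|\leq\frac{2m}{(2l)!}\prod_{j=0}^{l-1}(30+j^2)\leq C_1\,m\,4^{-l}$$
with an absolute constant $C_1$. Hence $c_l=0$ for $l_0<l\leq s_0$, where $l_0=O(\log m)$.

Expand $\sum_{l\leq l_0}c_l\eta^l$ as a Laurent polynomial in $\gamma$ and let $b_u\in\Z$ be the coefficient of $\gamma^u$. Then $\sum|b_u|\leq C_1ml_0\leq m^2$ and
$$\alpha_s=\sum_{u=1}^{l_0}b_uu^{2s}\qquad(1\leq s\leq s_0).$$
Suppose that the largest $u$ with $b_u\neq0$ is at least $6$. Then
$$|\alpha_{s_0}|\geq36^{s_0}\big(1-m^2e^{-2s_0/l_0}\big),$$
which contradicts (\ref{thirty}). So $b_u=0$ for $u\geq6$.

\smallskip\noindent\emph{Step 3: integrality of the $\hat{\mathcal A}$-class.}
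Let $\hat{\mathcal A}_0$ be the standard $\hat{\mathcal A}$-class. Put $\psi:=\hat{\mathcal A}(M)/\hat{\mathcal A}_0$ and $y:=e^x-1$. By Wu's formula, $M$ has a $Spin^c$-structure with first Chern class $(m+1)x$. Consider the functional
$$T(f):=\langle e^{(m+1)x/2}\hat{\mathcal A}_0\,f,[M]\rangle .$$
The index theorem \cite{AtSi} for $\C P^m$ and for $M$ shows that $T(y^l)$ and $T(\psi y^l)$ are integers for all $l\geq0$. Since $T(y^m)=\pm1$, it follows inductively that $\psi$ is a polynomial in $y$ with integer coefficients. Its constant term is $1$. So $\frac d{dx}\log\psi$ has integer coefficients modulo $y^m$.

By Step 2,
$$\log\psi\equiv\sum_{u=1}^5b_u\log\frac{\sinh(ux/2)}{ux/2}\mod x^{2s_0+1}.$$
Let $\zeta$ run over the nine roots of unity of order $2,3,4$ or $5$. Put $B:=\sum_{u=1}^5 b_u$ and $B_\zeta:=\sum_{1\leq u\leq5,\ \zeta^u=1}b_u$. Differentiating, and using $u/(e^{ux}-1)=\sum_{\omega^u=1}\omega/(e^x-\omega)$, we find that in
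$$B\Big(\frac1y-\frac1{\log(1+y)}\Big)+\sum_\zeta\frac{B_\zeta\,\zeta}{y+1-\zeta}$$
the coefficients of $y^n$ are integers for $1\leq n<2s_0$.

Let $p$ be a prime with $7\leq p\leq2s_0$. The second sum has $p$-integral coefficients. The coefficient of $y^{p-2}$ in $1/\log(1+y)$ has $p$-adic valuation $-1$. So $p$ divides $B$. The product of these primes exceeds $m^2\geq|B|$, and therefore $B=0$.

The coefficient of $y^n$ is now $(-1)^n\sum_\zeta B_\zeta\,\zeta(1-\zeta)^{-n-1}$. Since $|1-\zeta|>1.17$, it has absolute value less than $1$ for $2s_0-9\leq n<2s_0$. So it vanishes for these nine values of $n$, and a Vandermonde determinant gives $B_\zeta=0$ for all $\zeta$. Together with $B=0$ this yields $b_1=\dots=b_5=0$, which proves (1).

\smallskip\noindent\emph{Step 4: the higher classes.}
Under the assumptions of (2), suppose that $\alpha_s$ is the first of these numbers which is not zero. Then $s>\sqrt N/20\geq15\varrho$. The number $c_s=2\alpha_s/(2s)!$ is a non-zero integer, so $|\tau_s|\geq(2s)!/4$.

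Apply (\ref{lagrange}) to all $m+1$ values $a_i$, with $\sigma=K/(\varrho m)$ and $j_l=lh$, where $h=\lfloor m/2s\rfloor\geq m/4s$. This gives $|\tau_s|\leq m(8s\varrho)^{2s}/(2s)!$. Using $(2s)!\geq(2s/e)^{2s}$ we obtain
$$s\leq2e^2(4m)^{1/2s}\varrho<15\varrho,$$
a contradiction.
\end{proof}

\section{Standard Pontrjagin classes}\label{proof}

Theorem \ref{main} is a consequence of the following statement, because the number of weights is at most the number of finite isotropy groups.

\begin{theorem}\label{general}
Let $M$ be a cohomology $\C P^m$ with a non-trivial smooth $S^1$-action which has $r$ different weights. If $m\geq6(2r+1)^3$, then there is a virtual representation $U$ of $S^1$ of dimension zero such that $\Theta$ and $\Theta^{\lin}+U$ have the same equivariant Chern character. In particular, $p(M)=(1+x^2)^{m+1}$.
\end{theorem}

\begin{remarks}\upshape
\begin{enumerate}
\item At every fixed point the complexified tangent representation differs from that of the linear model by the same $U$. Petrie's exotic actions on $\C P^3$ have this form, with $U$ the sum of $\lambda^p+\lambda^q-\lambda-\lambda^{pq}$ and its conjugate for coprime $p,q>1$ (cf.\ \cite{Pe2}). For actions with four fixed point components compare \cite{Ma}.
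\item Let $m$ be large and let consecutive values of the $a_i$ differ by at most $D/(\log m)^6$. Then $p_1(M)$ is standard by Proposition \ref{polya}(1), whatever the dimensions of the $Y_i$. Suppose moreover that the action extends to an almost effective, cohomologically trivial $Pin(2)$-action with a fixed point. For such actions $p(M)$ is standard whenever $p_1(M)$ is (cf.\ \cite[Th.~5.3]{De}). So Petrie's conjecture holds in this case too.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose first that $n_1\geq\kappa(\kappa+1)$. By Proposition \ref{two} we may take $U=\sum_v\nu_{vz}\lambda^v$. Restriction to a fixed point shows that the $\nu_{vz}$ are integers and that their sum is zero.

Now let $n_1<\kappa(\kappa+1)$. By Proposition \ref{exp}(2), at most $\kappa-1$ of the components $Y_1,\dots,Y_k$ have $n_i\geq2\kappa$; if $n_1<2\kappa$ there are none. Together with Proposition \ref{small} this gives
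$$t=\sum_{i\geq1}n_i\leq(\kappa-1)\kappa(\kappa+1)+(\kappa-1)\kappa(2\kappa-1)=3\kappa^3-3\kappa^2 .$$
Since $m\geq6\kappa^3$, we get $n_0=m+1-t\geq t+3\kappa$. By Proposition \ref{one} we may take $U=0$.

In both cases, setting $z=0$ gives $ch(TM\otimes\C)+2=(m+1)(e^x+e^{-x})$. So the rational Pontrjagin classes are standard. The integral ones are standard as well, because $H^*(M;\Z)$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from $r\leq K$.

For (2) note that $n_0\geq m/c$. By Lemma \ref{smith}(4), the product of the weights at $Y_j$, counted with multiplicity, equals $\prod_{i\neq j}|a_j-a_i|^{n_i}$. So $|a_j-a_0|^{n_0}\leq K^m$ for all $j$, and hence $D\leq2K^c\leq2m^{Ac}$. Every weight divides one of fewer than $c^2$ positive integers of size at most $D$. For every $\epsilon>0$, such an integer has $O(D^\epsilon)$ divisors. Hence $r=O(m^{1/4})$, and Theorem \ref{general} applies for large $m$.
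\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
The argument works for every cohomology $\C P^m$.

In case (1) the $a_i$ are $m+1$ distinct integers and $K\leq4m/3$. So the action is $m$-spread, and Proposition \ref{polya}(2) applies with $\varrho=4/3$.

In case (2) let $g$ be the largest gap and let $\varrho\leq m^{1/3}/100$ be its ratio to the smallest gap. Then $K\leq D\leq mg$, so the $a_i$ have mutual distances at least $g/\varrho\geq K/(\varrho m)$. Also $D/g\geq m/\varrho\geq100\,m^{2/3}$. By the example at the beginning of Section \ref{spread}, the action is $N$-spread for some $N\geq m/(6\varrho)$. This number exceeds $(300\varrho)^2$, and for large $m$ it exceeds $(\log m)^5$. So Proposition \ref{polya}(2) applies again.
\end{proof}

\end{document}
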